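\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\db}{\bar\partial}

\begin{document}

\title[A short proof of the energy identity]{A short proof of the energy identity for approximate harmonic maps to general targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang, Wei and Zhang proved the energy identity and the neckless property for maps from a surface to a general target whose energies are bounded and whose tension fields are bounded in $L^p$ for some $p>1$. We give a short proof of their theorem. We show that such maps are stationary for domain variations up to a power of the tension field. Apart from the usual small energy regularity, the argument needs only a Neumann series, a differential inequality on a cylinder and a partition of unity.
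\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a Riemannian manifold without boundary, isometrically embedded in $\R^k$ with second fundamental form $A$. For an open set $U\subset\R^2=\C$ and a map $u\in W^{1,2}(U,N)$, the Dirichlet energy and the tension field are
\[
E(u,U)=\frac12\int_U|\nabla u|^2dx,\qquad \tau(u)=\Delta u-A(u)(du,du),
\]
and $u$ is harmonic when $\tau(u)=0$. We take $N$ to be closed as a subset of $\R^k$ and $A$ to be bounded. This covers every compact target. It is also the uniformity used tacitly in \cite{WWZ}, where limits take values in $N$ and the derivative of the tangent projection is bounded.

In two dimensions the energy is conformally invariant, and a sequence of harmonic maps can lose energy to harmonic spheres, or bubbles \cite{SU}. The energy identity says that the bubbles account for all of the loss. The neckless property says that their images join up with the image of the weak limit. These results go back to Jost \cite{Jost} and Parker \cite{Parker}. For tension fields bounded in $L^2$, the energy identity is due to Qing \cite{Qing}, Ding and Tian \cite{DT} and Wang \cite{Wang}, and the neckless property to Qing and Tian \cite{QT} and Lin and Wang \cite{LW1}. A bound in $L^1$ is not enough \cite{Parker}. For bounds in $L^p$, Lin and Wang \cite{LW2} treated spherical targets with $p>1$, and Li and Zhu \cite{LZ} general targets with $p\ge\frac65$.

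The full range $p>1$ was reached by Wang, Wei and Zhang \cite{WWZ}. They approximate the Hopf differential in $L^1$ by a holomorphic function. This requires a Coulomb frame on an enlarged target, Hardy and Lorentz space estimates, a detailed study of Laurent coefficients and a patching lemma for holomorphic functions. Wang \cite{Wang2} extended the same method to tension fields in Morrey spaces. Here we show that the $L^p$ theorem needs none of these tools.

Write $D(x,r)$ for the open disk with center $x$ and radius $r$, and $D_r=D(0,r)$. The theorem is the following.

\begin{Theorem}[Wang--Wei--Zhang]\label{thm}
Let $p>1$, and let $u_n\in W^{1,2}(D_1,N)$ satisfy
\[
\|\nabla u_n\|_{L^2(D_1)}+\|\tau(u_n)\|_{L^p(D_1)}\le\Lambda .
\]
Suppose that $u_n\to u$ strongly in $W^{1,2}(D_1\setminus D_\delta,\R^k)$ for every $\delta\in(0,1)$. Along a subsequence, one can find an integer $k_0\ge0$ and, for $1\le i\le k_0$, points $x_n^i$, radii $r_n^i>0$ and nonconstant harmonic spheres $w^i:\R^2\cup\{\infty\}\to N$ with these properties.
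\begin{itemize}
\item[1.] $x_n^i\to0$ and $r_n^i\to0$.
\item[2.] If $i\ne j$, then
\[
\frac{r_n^i}{r_n^j}+\frac{r_n^j}{r_n^i}+\frac{|x_n^i-x_n^j|}{r_n^i+r_n^j}\to\infty .
\]
\item[3.] $u_n(x_n^i+r_n^i\,\cdot)\to w^i$ weakly in $W^{1,2}_{loc}(\R^2)$, and strongly away from a finite set.
\item[4.] {\bf Energy identity:} $\displaystyle\lim_{n\to\infty}E(u_n,D_1)=E(u,D_1)+\sum_{i=1}^{k_0}E(w^i)$.
\item[5.] {\bf Neckless property:} $u(D_1)\cup\bigcup_{i=1}^{k_0}w^i(\R^2)$ is connected.
\end{itemize}
\end{Theorem}

Let $h=u_z\cdot u_z$ be the Hopf differential, where the dot is complex bilinear. Formally $\db h=\frac12\tau(u)\cdot u_z$, but for $p<\frac43$ the available regularity does not make this product integrable. From \cite{WWZ} we keep the plan of bounding the failure of $h$ to be holomorphic by a power of the tension field. We also keep the subtraction of a Cauchy transform from $u_z$, and the induction on the energy using a disk that carries all but a small amount of it. Three changes make the proof short.

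\begin{itemize}
\item[(a)] We solve for the correction to $u_z$ directly in $\R^k\otimes\C$. The remainder satisfies a $\db$-equation with antisymmetric coefficient, so its square is holomorphic. No frame has to be constructed.
\item[(b)] We estimate only $\int h\,\db X$ for Lipschitz vector fields $X$. This is linear in $X$, so local estimates can be added with a partition of unity.
\item[(c)] The partition of unity handles every $X$ that vanishes at the concentration point. The remaining direction is a translation, which corresponds to the residue studied in \cite{WWZ}. We cut it off inside the neck. This is affordable because the energy there decays with an exponent greater than $1$.
\end{itemize}

The only result that we quote, beyond textbook analysis, is the small energy regularity in Lemma \ref{lem:reg}, which is also the starting point of \cite{WWZ}.

\section{Bubble tree and reduction to the neck}

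By H\"older's inequality we may assume $1<p<2$. Put $\beta=2-\frac2p\in(0,1)$. From now on, a \emph{map on $U$} is an element $u$ of $W^{1,2}(U,N)$ with $\tau=\tau(u)\in L^p(U)$, where $U$ is open and bounded. For $V\subset U$ we set
\[
\eta(V)=\eta(u,V)=|V|^{1-\frac1p}\|\tau\|_{L^p(V)} .
\]
Like the energy, this quantity increases with $V$ and is invariant under translations and dilations of the domain. Moreover,
\begin{equation}\label{eq:eta}
\|\tau\|_{L^1(D_s)}\le\eta(D_s)\le(s/R)^\beta\eta(D_R)\qquad\text{for }s\le R .
\end{equation}
Constants $C$ depend only on $N$ and $p$ unless we say otherwise. One number $\epsilon=\epsilon(N,p)\in(0,1)$ is fixed throughout, small enough for Lemmas \ref{lem:reg}, \ref{lem:small} and \ref{lem:decay}.

Let $P$ be the orthogonal projection of $\R^k$ onto $T_uN$. Following Rivi\`ere \cite{Riv}, consider the antisymmetric matrices $\Omega_j=(\partial_jP)P-P\,\partial_jP$ for $j=1,2$. Since $P\partial_lu=\partial_lu$ and $P(\partial_jP)P=0$, we have
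\begin{equation}\label{eq:Omega}
\Omega_j\partial_lu=A(u)(\partial_ju,\partial_lu),\qquad|\Omega_j|\le C|\nabla u| .
\end{equation}
Hence $\Delta u=\sum_j\Omega_j\partial_ju+\tau$. The next lemma is \cite[Theorem 1.1]{ST} for this system, combined with the Poincar\'e inequality; see also \cite{DT}.

\begin{Lemma}\label{lem:reg}
Every map $u$ on $D_1$ lies in $W^{2,p}_{loc}(D_1)$. If $E(u,D_1)\le\epsilon$ and $\bar u$ is the mean of $u$ over $D_1$, then
\[
\|u-\bar u\|_{W^{2,p}(D_{1/2})}\le C\big(\|\nabla u\|_{L^2(D_1)}+\|\tau\|_{L^p(D_1)}\big).
\]
\end{Lemma}

In particular, maps are continuous. Let
\[
\Sigma_s=\{\tfrac s2<|z|<2s\},\qquad\Sigma_s'=\{\tfrac{2s}3\le|z|\le\tfrac{3s}2\}.
\]
Covering $\Sigma_s'$ by a bounded number of disks of radius $s/12$, we get
\begin{equation}\label{eq:osc}
\osc(u,\Sigma_s')\le C\big(E(u,\Sigma_s)^{1/2}+\eta(\Sigma_s)\big)\qquad\text{if }E(u,\Sigma_s)\le\epsilon .
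\end{equation}
The usual compactness statement also follows.

\begin{Lemma}\label{lem:cpt}
Let $u_n$ be maps whose domains exhaust an open set $U\subset\C$. Suppose that their energies and the norms $\|\tau(u_n)\|_{L^p}$ are bounded, and that $u_n$ is bounded in $L^2_{loc}(U)$. Then a subsequence converges to a continuous $u:U\to N$, weakly in $W^{1,2}_{loc}(U)$, and both locally uniformly and strongly in $W^{1,2}_{loc}$ outside a finite set $Z$. As measures on $U$,
\[
\tfrac12|\nabla u_n|^2dx\rightharpoonup\tfrac12|\nabla u|^2dx+\sum_{y\in Z}\mu_y\delta_y,\qquad\mu_y\ge\epsilon .
\]
If $U=\C$ and $\|\tau(u_n)\|_{L^p}\to0$, then $u$ is a harmonic sphere, possibly constant.
\end{Lemma}

\begin{proof}
Take weak limits of the maps, the tension fields and the energy measures. Let $Z$ be the set of atoms of mass at least $\epsilon$. Outside $Z$, Lemma \ref{lem:reg} and Rellich's theorem give the strong convergence, so the equation passes to the limit there. It holds across $Z$ because points have zero capacity, and $u$ is then continuous by Lemma \ref{lem:reg}. In the last case the same argument applies to $u(1/z)$ at the origin, and a standard bootstrap gives smoothness.
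\end{proof}

All the difficulty of Theorem \ref{thm} lies in the following estimate. It is proved in Sections 3--5, independently of the rest of this section.

\begin{Proposition}\label{prop:neck}
Let $u$ be a map on $D_R$ with
\[
E(u,D_R)\le\Lambda,\qquad E(u,D_R\setminus D_r)\le\epsilon,\qquad\eta(D_R)\le\epsilon .
\]
There are $\gamma,C>0$, depending only on $N,p,\Lambda$, such that for $2r\le s_1\le s_2\le R/2$,
\[
E(u,\overline D_{s_2}\setminus D_{s_1})^{1/2}+\osc(u,\overline D_{s_2}\setminus D_{s_1})\le C\big((s_2/R)^\gamma+(r/s_1)^\gamma\big).
\]
\end{Proposition}

Given this estimate, the familiar construction of the bubble tree (see \cite{Parker,DT,WWZ}) goes through. We include it for completeness.

\begin{Lemma}\label{lem:tree}
In the situation of Lemma \ref{lem:cpt}, let $y\in Z$ and $\mu=\mu_y$. Along a subsequence there are finitely many triples $(x_n^i,r_n^i,w^i)$, with $w^i$ a nonconstant harmonic sphere, $x_n^i\to y$ and $r_n^i\to0$, which satisfy conclusions 2 and 3 of Theorem \ref{thm}. Moreover, $\mu=\sum_iE(w^i)$, and $\{u(y)\}\cup\bigcup_iw^i(\C)$ is connected.
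\end{Lemma}

\begin{proof}
We use induction on the integer part of $2\mu/\epsilon$, and take $y=0$. Fix $R$ so small that $\overline D_{2R}\subset U$, $\overline D_{2R}\cap Z=\{0\}$, $E(u,D_{2R})<\epsilon/4$ and $\eta(u_n,D_{2R})\le\epsilon$ for all large $n$. The function
\[
Q_n(r)=\max_{|x|\le R/2}E(u_n,D(x,r)),\qquad0<r\le R,
\]
is continuous and nondecreasing, with $Q_n(0+)=0$. Also $\liminf_nQ_n(r)\ge\mu$ for each fixed $r$. So for large $n$ we can choose $r_n\to0$ and $|x_n|\le R/2$ with
\[
E(u_n,D(x_n,r_n))=Q_n(r_n)=\mu-\epsilon/2 .
\]
Then $x_n\to0$, because energy concentrates nowhere else in $\overline D_{2R}$. For large $n$, the energy of $u_n$ on $D(x_n,R)\setminus D(x_n,r_n)$ is at most $\epsilon$. Hence Proposition \ref{prop:neck} applies to $u_n(x_n+\cdot)$ with $r=r_n$.

Let $v_n(z)=u_n(x_n+r_nz)$, so that $\|\tau(v_n)\|_{L^p}\to0$. The oscillation bound with $s_1=2r_n$ and $s_2=R/2$ shows that $v_n$ is uniformly bounded on $\{2\le|z|\le3\}$. By the Poincar\'e inequality, $v_n$ is bounded in $L^2_{loc}(\C)$. Lemma \ref{lem:cpt} now gives a limiting harmonic sphere $w$ and concentration points $y_j$ with masses $\mu_j$. Since $E(v_n,D(y_j,1))\le Q_n(r_n)$ for large $n$, we have
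\[
\epsilon\le\mu_j\le\mu-\epsilon/2 .
\]
In particular there are no points $y_j$ if $\mu<3\epsilon/2$, which starts the induction.

Apply Proposition \ref{prop:neck} with $s_1=Kr_n$ and $s_2=\delta$, for $K$ large and $\delta$ small. Letting $n\to\infty$, we find
\[
\Big|\mu+E(u,D_\delta)-E(w,D_K)-\sum_j\mu_j\Big|^{1/2}+|u(\delta)-w(K)|\le C\big((\delta/R)^\gamma+K^{-\gamma}\big).
\]
Letting $\delta\to0$ and $K\to\infty$ gives
\begin{equation}\label{eq:step}
\mu=E(w)+\sum_j\mu_j,\qquad w(\infty)=u(0).
\end{equation}

Use the induction hypothesis for $v_n$ at each $y_j$. Transfer the resulting triples to $u_n$ by $z\mapsto x_n+r_nz$, and add $(x_n,r_n,w)$ if $w$ is not constant. Conclusion 3 is clear. Conclusion 2 holds by induction for two triples from the same $y_j$. For triples from different $y_j$ its last term diverges, and for $w$ and any other triple the ratio of the radii diverges. The energies add up to $\mu$ by \eqref{eq:step}.

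Finally, $\{u(0)\}\cup w(\C)$ is connected by \eqref{eq:step}. It meets the connected set produced at $y_j$ in the point $w(y_j)$, so the union of all these sets is connected. If $w$ is constant, then $w(\C)=\{u(0)\}$, and omitting $w$ does not change the union.
\end{proof}

\section{The $\db$-equation for small energy}

Let $\Lip_c(U)$ be the space of Lipschitz functions $X:\C\to\C$ with compact support in $U$, and let $\Lip X$ be the Lipschitz constant. For a map $u$ on $U$ with Hopf differential $h$, define
\[
S(X)=\int_Uh\,\db X\,dx,\qquad X\in\Lip_c(U).
\]
Up to a constant factor, $\operatorname{Re}S(X)$ is the first variation of the energy along the vector field $X$. The ratio $S(X)/\Lip X$ is invariant under translations and dilations of the domain. Clearly
\begin{equation}\label{eq:triv}
|S(X)|\le E\big(u,U\cap\{\nabla X\ne0\}\big)\Lip X .
\end{equation}

Put $\omega=\frac12(\Omega_1+i\Omega_2)$. By \eqref{eq:Omega} and the symmetry of $A$,
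\begin{equation}\label{eq:dbar}
\db u_z=\omega u_z+\tfrac14\tau,\qquad\omega^T=-\omega,\qquad|\omega|\le C|\nabla u| .
\end{equation}
This is an extrinsic form of H\'elein's $\db$-equation \cite{Helein}; compare \cite{Sharp}. We treat it with the Cauchy transform, as is classical for generalized analytic functions \cite{Vekua}.

\begin{Lemma}\label{lem:small}
If $u$ is a map on $U$ with $E(u,U)\le\epsilon$, then
\[
|S(X)|\le C\eta(U)\Lip X\qquad\text{for all }X\in\Lip_c(U).
\]
\end{Lemma}

\begin{proof}
By \eqref{eq:triv} we may assume $\eta(U)\le1$. Extend $\omega$ and $\tau$ by zero, and let $q=\frac{2p}{2-p}$. The Cauchy transform $Tf=\frac1{\pi z}*f$ satisfies $\db Tf=f$. By the Hardy--Littlewood--Sobolev inequality, it is bounded from $L^p(\C)$ to $L^q(\C)$ and from $L^{4/3}(\C)$ to $L^4(\C)$. Since $\|\omega\|_{L^2}\le C\sqrt\epsilon$, H\"older's inequality shows that $L\xi=T(\omega\xi)$ has norm at most $\frac12$ on both $L^q$ and $L^4$ if $\epsilon$ is small. Let
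\[
\xi=\tfrac14\sum_{j\ge0}L^jT\tau\in L^q(\C).
\]
Then $\db\xi=\omega\xi+\frac14\tau$, and
\[
\|\xi\|_{L^2(U)}\le|U|^{1-\frac1p}\|\xi\|_{L^q}\le C\eta(U).
\]
By \eqref{eq:dbar} and Lemma \ref{lem:reg}, the difference $g=u_z-\xi$ lies in $L^q_{loc}(U)$ and solves $\db g=\omega g$.

For $\zeta\in C_c^\infty(U)$ we have $\zeta g=T\db(\zeta g)=L(\zeta g)+T(g\,\db\zeta)$. Therefore $\zeta g=\sum_jL^jT(g\,\db\zeta)$ in $L^q$. Since $g\,\db\zeta\in L^{4/3}$, this series also converges in $L^4$. Thus $g\in L^4_{loc}$ and $\db g\in L^{4/3}_{loc}$, which justifies the product rule by mollification. Antisymmetry now gives
\[
\db(g\cdot g)=2g\cdot\omega g=0\qquad\text{in }U.
\]
So $g\cdot g$ is holomorphic, and $\int(g\cdot g)\,\db X\,dx=0$. As $h-g\cdot g=\xi\cdot(2u_z-\xi)$, we conclude that
\[
|S(X)|\le\|\xi\|_{L^2(U)}\|2u_z-\xi\|_{L^2(U)}\Lip X\le C\eta(U)\Lip X.\qedhere
\]
\end{proof}

\section{Almost stationarity of approximate harmonic maps}

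We now remove the smallness of the energy, at the cost of a smaller exponent. The result is a weak counterpart of \cite[Proposition 4.1]{WWZ}.

\begin{Proposition}\label{prop:stat}
For each integer $m\ge1$ there is $C_m=C_m(N,p)$ such that every map $u$ on a bounded open set $U$ with $E(u,U)\le m\epsilon$ satisfies
\[
|S(X)|\le C_m\,\eta(U)^{7^{1-m}}\Lip X\qquad\text{for all }X\in\Lip_c(U).
\]
\end{Proposition}

We need one lemma, which turns a bound for $S$ into decay of the energy on a neck. Its proof is a version of the differential inequalities in \cite{Parker,QT,LW1}. What matters for us is that the exponent $\frac43$ exceeds $1$.

\begin{Lemma}\label{lem:decay}
Let $B>0$ and $0\le b\le\beta$. Let $u$ be a map on $D_R$ with $E(u,D_R\setminus D_r)\le\epsilon$ and $\eta(D_R)\le\min\{\epsilon,B\}$. Suppose that for every $s\in[r,R]$,
\begin{equation}\label{eq:hyp}
|S(X)|\le B(s/R)^b\Lip X\qquad\text{whenever }X\in\Lip_c(D_s)\text{ and }X(0)=0 .
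\end{equation}
Then, for $2r\le s\le R/2$,
\begin{equation}\label{eq:decay}
E(u,\Sigma_s)\le C\big(B(s/R)^b+(s/R)^{4/3}+(r/s)^{4/3}\big).
\end{equation}
\end{Lemma}

\begin{proof}
Scale so that $R=1$. For $t\in I=[\log2r,\log\frac12]$, let $v(t,\theta)=u(e^{t+i\theta})$, and let $\bar v(t)$ be the mean of $v$ in $\theta$. Then $\Delta v=A(v)(dv,dv)+f$ with $f=e^{2t}\tau$. With all integrals taken over $\theta\in[0,2\pi]$, set
\[
\varphi=\int|v-\bar v|^2,\qquad\Theta=\int|v_\theta|^2,\qquad G=\int|\nabla v|^2,\qquad F=\int|f|,
\]
and let $\alpha=G-2\Theta=\int(|v_t|^2-|v_\theta|^2)$.
\medskip

{\bf Estimate of $\alpha$ and $F$.} Let $J\subset I$ be an interval of length at most $1$, with right endpoint $t_1$. Put
\[
\psi(t)=\int_t^\infty\mathbf 1_J\operatorname{sgn}\alpha,\qquad X(z)=z\,\psi(\log|z|).
\]
Then $X\in\Lip_c(D_{2e^{t_1}})$, $X(0)=0$ and $\Lip X\le2$. We have
\[
h=\frac{|v_t|^2-|v_\theta|^2-2i\,v_t\cdot v_\theta}{4z^2},\qquad\db X=\frac{z\psi'}{2\bar z},\qquad dx=|z|^2dt\,d\theta .
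\]
Thus $\operatorname{Re}S(X)=-\frac18\int_J|\alpha|\,dt$. Also $\int_JF\,dt\le\|\tau\|_{L^1(D_{e^{t_1}})}$. So \eqref{eq:hyp} and \eqref{eq:eta} give
\begin{equation}\label{eq:alpha}
\int_J(|\alpha|+F)\,dt\le CBe^{bt_1}.
\end{equation}

{\bf The differential inequality.} By \eqref{eq:osc}, $|v-\bar v|\le C\sqrt\epsilon$ for $t\in I$. Since $v\in W^{2,p}$, we have $\varphi\in W^{2,1}(I)$, and
\[
\varphi''=2\int|v_t-\bar v_t|^2+2\Theta+2\int(v-\bar v)\cdot\Delta v\ \ge\ 2\Theta-C\sqrt\epsilon\,(G+F).
\]
Wirtinger's inequality gives $\varphi\le\Theta$. Hence, for small $\epsilon$,
\[
\varphi''-\tfrac{16}9\varphi\ \ge\ \tfrac29\Theta-\tfrac1{18}(G+F)\ =\ \tfrac1{18}(G-2\alpha-F).
\]
It follows that
\begin{equation}\label{eq:ode}
G\le18\big(\varphi''-\tfrac{16}9\varphi\big)+2|\alpha|+F .
\end{equation}

Let $t_0=\log s$. If $t_0$ is within distance $2$ of an endpoint of $I$, then $s^{4/3}+(r/s)^{4/3}$ is bounded below, and \eqref{eq:decay} is trivial. Otherwise choose a cutoff $0\le\zeta\le1$ with $\|\zeta\|_{C^2}\le C$, supported in the interior of $I$ and equal to $1$ at the points of $I$ at distance at least $1$ from both endpoints. Let $W(t)=\zeta(t)e^{-\frac43|t-t_0|}$. As measures,
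\[
W''-\tfrac{16}9W\le Ce^{-\frac43|t-t_0|}\,\mathbf 1_{I\cap\{\zeta\ne1\}},
\]
since the atom at $t_0$ is negative. Multiply \eqref{eq:ode} by $W$ and integrate by parts twice. Using $0\le\varphi\le C$ and \eqref{eq:alpha}, we obtain
\[
\int_IWG\,dt\le C\big(s^{4/3}+(r/s)^{4/3}\big)+CB\sum_{j\in\Z}e^{b(t_0+j)-\frac43|j|}.
\]
The sum is at most $Cs^b$ because $b<1$. The left side is at least $C^{-1}E(u,\Sigma_s)$, and \eqref{eq:decay} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stat}]
Lemma \ref{lem:small} is the case $m=1$. Let $m\ge2$, and suppose that the result holds for $m-1$, with exponent $a=7^{2-m}$. In this proof $C$ may depend on $m$.

If $\eta(U)$ is bounded below by a positive constant depending on $m$, the claim follows from \eqref{eq:triv}. So it suffices to show that $|S(X)|\le C\eta^{a/7}\Lip X$ for every number $\eta>\eta(U)$ such that
\[
\eta\le\epsilon\qquad\text{and}\qquad\lambda:=\eta^{3a/7}\le\tfrac12 .
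\]
By induction we may also assume $E(u,U)>(m-1)\epsilon$.

The function $r\mapsto\max_{z\in\C}E(u,U\cap D(z,r))$ is continuous and runs from $0$ to $E(u,U)$. Choose $r$ at which it equals $(m-1)\epsilon$, and translate so that the maximum is attained at $z=0$. Then
\begin{equation}\label{eq:pieces}
E(u,U\cap D(z,r))\le(m-1)\epsilon\quad\text{for all }z,\qquad E(u,U\setminus\overline D_r)\le\epsilon .
\end{equation}

Fix a smooth partition of unity $1=\psi_0+\dots+\psi_\ell$ on $\C$, independent of everything else, in which $\psi_0$ vanishes near $\overline D_1$ and each other $\psi_j$ has compact support in a disk of radius $1$ contained in $D_2$. For $X\in\Lip_c(U)$, each $X_j=\psi_j(\cdot/r)X$ has compact support in one of the open sets in \eqref{eq:pieces}. All the $\nabla\psi_j$ vanish outside $D_2$, and $|X|\le|X(0)|+2r\Lip X$ on $D_{2r}$. Hence $\Lip X_j\le C(\Lip X+|X(0)|/r)$. Applying the induction hypothesis to each $X_j$ and adding, we get
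\begin{equation}\label{eq:key}
|S(X)|\le C\eta^a\Big(\Lip X+\frac{|X(0)|}r\Big)\qquad\text{for all }X\in\Lip_c(U).
\end{equation}

Now let $\Lip X\le1$, and put $R=\operatorname{dist}(0,\C\setminus U)\ge0$. Then $|X(0)|\le R$.
\medskip

{\bf Case 1.} $r\ge\lambda^2R$. Here \eqref{eq:key} gives $|S(X)|\le C\eta^a\lambda^{-2}$.
\medskip

{\bf Case 2.} $r<\lambda^2R$. Then $D_R\subset U$. By \eqref{eq:pieces} and \eqref{eq:key}, Lemma \ref{lem:decay} applies on $D_R$ with $b=0$ and $B=C\eta^a\ge\eta$. Take $s=\lambda R$. We have $2r\le s\le R/2$ and $r/s\le\lambda$, so
\[
E(u,\Sigma_s)\le C\big(\eta^a+\lambda^{4/3}\big).
\]
Let
\[
Y(z)=X(0)\min\big\{1,(2-2|z|/s)_+\big\}.
\]
Then $Y\in\Lip_c(U)$, $Y(0)=X(0)$ and $\Lip Y\le2/\lambda$, and $\nabla Y=0$ almost everywhere outside $\Sigma_s$. Using \eqref{eq:key} for $X-Y$ and \eqref{eq:triv} for $Y$, we find
\[
|S(X)|\le|S(X-Y)|+|S(Y)|\le C\eta^a\lambda^{-1}+C\lambda^{-1}\big(\eta^a+\lambda^{4/3}\big).
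\]

In both cases $|S(X)|\le C(\eta^a\lambda^{-2}+\lambda^{1/3})=2C\eta^{a/7}$. This closes the induction.
\end{proof}

\section{Proof of Theorem \ref{thm}}

It remains to establish the neck estimate.

\begin{proof}[Proof of Proposition \ref{prop:neck}]
Choose an integer $m\ge1$ with $m\epsilon\ge\Lambda$, and put $b=7^{1-m}\beta$ and $\gamma=b/2$. By Proposition \ref{prop:stat} on $D_s$ and \eqref{eq:eta},
\[
|S(X)|\le C_m(s/R)^b\Lip X\qquad\text{for }X\in\Lip_c(D_s),\ s\le R .
\]
So Lemma \ref{lem:decay} applies with $B=\max\{C_m,1\}$. Together with \eqref{eq:osc} and \eqref{eq:eta}, it gives
\[
E(u,\Sigma_s)^{1/2}+\osc(u,\Sigma_s')\le C\big((s/R)^\gamma+(r/s)^\gamma\big)\qquad\text{for }2r\le s\le R/2 .
\]
The annuli $\Sigma_s'$ with $s=s_1,2s_1,4s_1,\ldots\le s_2$ and with $s=s_2$ cover $\overline D_{s_2}\setminus D_{s_1}$, and consecutive ones overlap. Summing the two geometric series proves the proposition.
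\end{proof}

Now let $u_n$ be as in Theorem \ref{thm}. By the Poincar\'e inequality it is bounded in $W^{1,2}(D_1)$, so Lemma \ref{lem:cpt} applies. The limit $u$ is continuous on $D_1$, and the strong convergence away from the origin gives $Z\subset\{0\}$.

If $Z$ is empty, the theorem holds with $k_0=0$. Otherwise $E(u_n,D_1)\to E(u,D_1)+\mu_0$, and Lemma \ref{lem:tree} provides bubbles satisfying conclusions 1--4. The sets $u(D_1)$ and $\{u(0)\}\cup\bigcup_iw^i(\R^2)$ are connected and share the point $u(0)$, which gives conclusion 5. \qed

\begin{thebibliography}{99}

\bibitem{DT} W. Ding and G. Tian, {\it Energy identity for a class of approximate harmonic maps from surfaces}, Comm. Anal. Geom., 3 (1995), 543--554.

\bibitem{Helein} F. H\'elein, {\it Harmonic Maps, Conservation Laws and Moving Frames}, 2nd ed., Cambridge University Press, 2002.

\bibitem{Jost} J. Jost, {\it Two-dimensional Geometric Variational Problems}, Wiley, Chichester, 1991.

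\bibitem{LZ} J. Li and X. Zhu, {\it Energy identity for the maps from a surface with tension field bounded in $L^p$}, Pacific J. Math., 260 (2012), 181--195.

\bibitem{LW1} F.-H. Lin and C. Wang, {\it Energy identity of harmonic map flows from surfaces at finite singular time}, Calc. Var. Partial Differential Equations, 6 (1998), 369--380.

\bibitem{LW2} F.-H. Lin and C. Wang, {\it Harmonic and quasi-harmonic spheres, II}, Comm. Anal. Geom., 10 (2002), 341--375.

\bibitem{Parker} T. H. Parker, {\it Bubble tree convergence for harmonic maps}, J. Differential Geom., 44 (1996), 595--633.

\bibitem{Qing} J. Qing, {\it On singularities of the heat flow for harmonic maps from surfaces into spheres}, Comm. Anal. Geom., 3 (1995), 297--315.

\bibitem{QT} J. Qing and G. Tian, {\it Bubbling of the heat flows for harmonic maps from surfaces}, Comm. Pure Appl. Math., 50 (1997), 295--310.

\bibitem{Riv} T. Rivi\`ere, {\it Conservation laws for conformally invariant variational problems}, Invent. Math., 168 (2007), 1--22.

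\bibitem{SU} J. Sacks and K. Uhlenbeck, {\it The existence of minimal immersions of 2-spheres}, Ann. of Math., 113 (1981), 1--24.

\bibitem{Sharp} B. Sharp, {\it Critical $\bar\partial$ problems in one complex dimension and some remarks on conformally invariant variational problems in two real dimensions}, arXiv:1301.2549.

\bibitem{ST} B. Sharp and P. Topping, {\it Decay estimates for Rivi\`ere's equation, with applications to regularity and compactness}, Trans. Amer. Math. Soc., 365 (2013), 2317--2339.

\bibitem{Vekua} I. N. Vekua, {\it Generalized Analytic Functions}, Pergamon Press, 1962.

\bibitem{Wang} C. Wang, {\it Bubble phenomena of certain Palais--Smale sequences from surfaces to general targets}, Houston J. Math., 22 (1996), 559--590.

\bibitem{Wang2} C. Wang, {\it Remarks on approximate harmonic maps in dimension two}, arXiv:1604.06078.

\bibitem{WWZ} W. Wang, D. Wei and Z. Zhang, {\it Energy identity for approximate harmonic maps from surfaces to general targets}, J. Funct. Anal., 272 (2017), 776--803; arXiv:1603.00990.

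\end{thebibliography}

\end{document}
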